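\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}{^{\circ}}

\title{Locality and symmetry in realizations of multi-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-triangulations of a convex $n$-gon are the facets of a sphere $\Delta_{n,k}$. For $k=1$ it is realized by polytopes that are invariant under the rotations of the polygon, and whose linear dependences already appear on small sub-polygons. We prove that each of these two properties is lost for every $k\ge3$. In particular, for $k\ge 3$ and large $n$, no rigidity matrix of dimension $2k$ realizes $\Delta_{n,k}$, wherever the points are placed.

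We also prove that $\Delta_{12,4}$ is polytopal, although none of its polytopal realizations is invariant under the half-turn.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$k$-triangulation} of a convex $n$-gon is an inclusion-maximal set of edges containing no $k+1$ pairwise crossing ones. After discarding the edges of length at most $k$, which belong to all of them, the $k$-triangulations are the facets of a simplicial complex $\Delta_{n,k}$, the \emph{multi-associahedron}.

\begin{example}\label{exm:k=1}
\rm
The complex $\Delta_{n,1}$ is dual to the associahedron. In Loday's realization~\cite{Lo}, the facet normal $v_{ij}$ of the diagonal $[i,j]$ is the indicator vector of the labels strictly between $i$ and $j$. Hence
$$v_{ac}+v_{bd}=v_{ad}+v_{bc}\qquad\text{for } a<b<c<d,$$
so that the edges of any quadrilateral are linearly dependent. The secondary polytope of a regular polygon~\cite{BFS} has the same property, and it is moreover invariant under the symmetries of the polygon.
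\end{example}

Jonsson~\cite{Jo} asked whether $\Delta_{n,k}$ is the boundary complex of a polytope. By a result of Stump~\cite{St}, this is a case of a question of Knutson and Miller on subword complexes~\cite{KM}. Pilaud and Santos~\cite[Section~8]{PS} proposed to construct the polytope from rigidity in dimension $2k$, as Rote, Santos and Streinu had done for $k=1$~\cite{RSS}. The earlier results closest to ours are the following.

\begin{theorem}[\cite{BCL,BP,Cr,CS,DKM,Jo,Ma,Na,PS}]\label{thm:known}
\hfill
\begin{enumerate}[(a)]
\item $\Delta_{n,k}$ is a shellable sphere whose facets have $k(n-2k-1)$ elements~\cite{DKM,Jo,Na}.
\item It is polytopal if $n\le 2k+3$~\cite{PS}, and if $(n,k)$ is $(8,2)$~\cite{BP}, $(9,2)$, $(10,2)$ or $(10,3)$~\cite{CS}.
\item It is realized by a complete fan if $n\le2k+4$, and if $n\le13$ and $(n,k)\ne(12,3),(13,3)$~\cite{BCL,CS,Ma}.
\item If $k\ge3$ and $n\ge2k+6$, it is not realized by cofactor rigidity with points in convex position, nor by bar-and-joint rigidity, hyperconnectivity or bipartite rigidity with points on the moment curve~\cite{Cr,CS}.
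\end{enumerate}
\end{theorem}

Part (d) concerns particular matrices at particular points, and Crespo Ruiz and Santos explicitly leave open the use of points off the moment curve~\cite[Section~1]{CS}. We show that the obstruction depends neither on the points nor on the kind of matrix. Call \emph{embedding} of $\Delta_{n,k}$ a family of vectors, in any dimension, on which its faces span a simplicial fan, complete or not.

\begin{definition}\label{def:local}
An embedding $(v_e)$ of $\Delta_{n,k}$ is \emph{local} if, for every set of $2k+2$ vertices of the polygon at pairwise distances greater than $k$, the vectors of the $\binom{2k+2}{2}$ edges joining them are linearly dependent.
\end{definition}

Our first main result is:

\begin{theorem}\label{thm:local}
For every $k\ge3$ there is an $n_0(k)$ such that $\Delta_{n,k}$ has no local embedding when $n\ge n_0(k)$.
\end{theorem}

The constructions of~\cite{Cr,CS} take for $v_e$ the row $e$ of a rigidity matrix, modulo the rows of the short edges. For any choice of points, $K_{2k+2}$ is dependent in the three rigidity theories of dimension $2k$, and $K_{k+1,k+1}$ is dependent in bipartite rigidity of dimension $k$. All these constructions are therefore local.

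\begin{corollary}
If $k\ge3$ and $n\ge n_0(k)$, none of the four kinds of rigidity in Theorem~\ref{thm:known}\,(d) realizes $\Delta_{n,k}$ as a fan, for any choice of points. Neither does any real representation of an abstract rigidity matroid of dimension $2k$.
\end{corollary}

The second feature of Example~\ref{exm:k=1} is symmetry. Realizations with dihedral symmetry also exist for $n\le 2k+3$ and for $(n,k)=(8,2)$; see~\cite{BP} and~\cite[Section~4.3.2]{Pi}. Our second result rules them out for every $k\ge3$ and infinitely many $n$, with no assumption of locality.

\begin{theorem}\label{thm:sym}
\hfill
\begin{enumerate}
\item If $12$ divides $n$, no complete fan realizing $\Delta_{n,3}$ is invariant under the rotation of order $12$.
\item If $k\ge4$ and $n\ge2k+4$ is even, no polytope realizing $\Delta_{n,k}$ is invariant under the half-turn.
\end{enumerate}
\end{theorem}

The fans that~\cite{CS} obtains from regular polygons are invariant under rotation. They include $\Delta_{n,3}$ for $n\le11$, and $\Delta_{12,4}$. The one for $\Delta_{10,3}$ is polytopal, and averaging gives an invariant polytope. So $12$ is the first possible value in (1), while (2) extends neither to $k=3$ nor to fans.

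Finally, we show that giving up symmetry can actually produce a polytope.

\begin{theorem}\label{thm:124}
The complex $\Delta_{12,4}$ is the boundary complex of a $12$-dimensional polytope.
\end{theorem}

By Theorem~\ref{thm:sym}, this polytope has a combinatorial involution which is not affine in any realization. The first polytope with a symmetry of this kind was built by Bokowski, Ewald and Kleinschmidt~\cite{BEK}.

We stress that these theorems do not decide whether $\Delta_{n,3}$ is polytopal for all $n$. They show that a positive answer can have neither of the two features of Example~\ref{exm:k=1}.

The configuration behind Theorems~\ref{thm:local} and~\ref{thm:sym} is formed by the three long diagonals of a hexagon. Its relevance to multi-triangulations was discovered by Crespo Ruiz and Santos~\cite{CS}, who traced it to the Morgan--Scott split of spline theory and singled out the $3$-triangulation $K_9\setminus\{16,37,49\}$. Our contribution is to reach this configuration with no given point set, by Ramsey's theorem in one case and by the group action in the other. The extraction of rapidly spreading subsequences is in the spirit of~\cite{Po}. Gale duality was used for $n=2k+4$ in~\cite{BCL}.

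The paper is organized as follows. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Sections~\ref{sec:rot} and~\ref{sec:half} prove the two parts of Theorem~\ref{thm:sym}. Section~\ref{sec:poly} constructs the polytope of Theorem~\ref{thm:124}, and Section~\ref{sec:open} collects some questions. No proof relies on a computer.

\section{Notation}\label{sec:notation}

The vertices of the $n$-gon are labelled cyclically by $\Z_n$. The \emph{length} of an edge $[u,v]$ is the cyclic distance between $u$ and $v$, and the edge is \emph{relevant} if its length exceeds $k$. A \emph{$(k+1)$-crossing} is a set of $k+1$ pairwise crossing edges. A set of edges containing none is called \emph{free}. The faces of $\Delta_{n,k}$ are the free sets of relevant edges. For a set $S$ of vertices, $K_S$ is the set of all edges with both ends in $S$.

If $|A|=2k+2$, the only $(k+1)$-crossing in $K_A$ consists of the \emph{diameters} of $A$, that is, the edges with $k$ vertices of $A$ on each side. If $|U|=2k+3$, consider the edges of $K_U$ that split the other vertices of $U$ into sets of sizes $k$ and $k+1$, and call the second set the \emph{large side} of the edge. Such an edge is a diameter of $U\setminus\{a\}$ exactly when $a$ is on its large side. This proves:

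\begin{lemma}\label{lem:cover}
Let $|U|=2k+3$, and let $X$ be a set of edges of $K_U$ whose large sides cover $U$. Then $K_U\setminus X$ is free.
\end{lemma}

An \emph{embedding} assigns a vector $v_e$ to each relevant edge, so that faces are linearly independent and the cones of distinct faces have disjoint relative interiors. It is a \emph{complete fan} if the cones cover the space. We write linear dependences as functions $\omega$ on edges, with $\sum\omega(e)v_e=0$.

\begin{lemma}\label{lem:sign}
Let $G\cup\{e\}$ and $G\cup\{f\}$ be faces, with $e\ne f$ outside $G$. In an embedding, every nonzero dependence $\omega$ supported in $G\cup\{e,f\}$ satisfies $\omega(e)\,\omega(f)>0$.
\end{lemma}

\begin{proof}
Both values are nonzero, since faces are independent. If $\omega(e)>0>\omega(f)$, then for large $c$ the vector
$$\omega(e)v_e+\sum_{h\in G}(c+\omega(h))v_h=-\omega(f)v_f+\sum_{h\in G}c\,v_h$$
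lies in the relative interior of two different cones.
\end{proof}

A fan is \emph{invariant} under a group of rotations of the polygon if the group acts linearly and permutes the rays as it permutes the edges. The group being finite, we can then scale the $v_e$ so that they are themselves permuted. A polytope is \emph{invariant} if these rotations are induced by affine automorphisms.

Let $F$ be an invariant face. The quotient of an invariant complete fan by the span of $F$ gives an invariant complete fan realizing the link of $F$. The same holds for polytopes, by taking the quotient of the cone over the polytope. To identify links, we use that a sphere cannot properly contain a sphere of the same dimension.

\section{Local embeddings}\label{sec:local}

In this section $k\ge3$, $m=2k+3$, and $(v_e)$ is a local embedding of $\Delta_{n,k}$. Vertices are ordered by their labels $0,\dots,n-1$. A set $S$ of vertices is \emph{sparse} if its pairwise distances exceed $k$. Then all edges of $K_S$ are relevant, and we denote by $Z(S)$ the space of dependences supported in $K_S$.

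Let $A$ be sparse with $|A|=2k+2$. Locality gives $Z(A)\neq0$, and removing any diameter from $K_A$ leaves a face. Thus $Z(A)$ is a line. By Lemma~\ref{lem:sign}, it is spanned by a dependence $\omega_A$ that is positive on all diameters of $A$.

Let $U$ be sparse with $|U|=m$. We relabel its elements $1,\dots,m$ in increasing order and put
$$W_a=\omega_{U\setminus\{a\}}\in Z(U).$$
Three large sides suffice to cover $U$, so $\dim Z(U)\le3$ by Lemma~\ref{lem:cover}. The $W_a$ are pairwise non-proportional, because $a$ is the only vertex of $U$ missed by the support of $W_a$. We denote by $\overline W_a$ the restriction of $W_a$ to the edges incident to $1$.

A sparse set $X$ is \emph{uniform} if there is a graph $H$ on $\{1,\dots,2k+2\}$ such that, for every $A\subseteq X$ of size $2k+2$, the increasing bijection maps the support of $\omega_A$ onto $H$. By Ramsey's theorem, uniform sets of any prescribed size exist when $n$ is large.

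\begin{lemma}\label{lem:pencil}
Let $U$ be an $m$-subset of a uniform set. There is an integer $p$ with $2\le p\le k+2$ such that the neighbours of $1$ in $H$ are $p,\dots,2k+2$. Moreover:
\begin{enumerate}
\item $\dim Z(U)=3$, and the kernel of the restriction to the edges at $1$ is spanned by $W_1$;
\item $\overline W_2,\dots,\overline W_p$ are proportional, and $\overline W_p,\dots,\overline W_m$ are pairwise non-proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of neighbours of $1$ in $H$, and $p=\min P$. Since $H$ contains the diameters, $k+2\in P$. For $a\ge2$, the vector $\overline W_a$ is nonzero on $[1,j]$ exactly when $j$ belongs to
\begin{equation}\label{eq:supp}
\{i\in P\;|\;i<a\}\cup\{i+1\;|\;i\in P,\ i\ge a\}.
\end{equation}
In particular $\overline W_2$ and $\overline W_m$ are independent. As $W_1$ restricts to zero and $\dim Z(U)\le3$, part (1) follows, and the $\overline W_a$ span a plane.

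Suppose that some $j\le2k+2$ satisfies $j-1\in P$ and $j\notin P$. Then $\overline W_2$ is nonzero on $[1,j]$, while $\overline W_j$ and $\overline W_m$ vanish there. So these last two vectors are proportional. Comparing their supports gives $\max P=j-1$, and in particular $j\ge k+3$. By (1),
\begin{equation}\label{eq:W1}
W_1=\alpha W_j+\beta W_m\qquad\text{with }\alpha\ne0.
\end{equation}
We now look at the edges at vertex $2$. In the support of $W_1$, its largest neighbour is $\max P+1=j$. Let $j'$ be the largest neighbour of $2$ in $H$. If $j'<j$, the right-hand side of~\eqref{eq:W1} vanishes on $[2,j]$. If $j'\ge j$, then $W_j$ is nonzero on $[2,j'+1]$, whereas $W_m$ and $W_1$ vanish there. Both cases contradict~\eqref{eq:W1}. Hence $P=\{p,\dots,2k+2\}$.

For $p\le a\le m$, the set~\eqref{eq:supp} is now $\{p,\dots,m\}\setminus\{a\}$, and these sets are distinct. For $a\le p$, the vector $\overline W_a$ vanishes on $[1,p]$, while $\overline W_m$ does not. This gives (2).
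\end{proof}

From now on we view the $W_a$ as points of the projective plane of $Z(U)$. Then $\overline W_a$ represents the line $W_1W_a$ in the pencil through $W_1$. Reversing the order of the vertices in Lemma~\ref{lem:pencil}, we also get an integer $q\ge k+2$ such that the lines $W_mW_a$ are distinct for $1\le a\le q$ and equal for $q\le a\le m-1$.

For four distinct points of a real projective line, with $[\,\cdot\,\cdot\,]$ denoting $2\times2$ determinants of representatives, set
$$\chi(z_1,z_2,z_3,z_4)=\frac{[z_1z_2][z_3z_4]}{[z_1z_3][z_2z_4]}.$$
We say that the quadruple is \emph{split} if $0<\chi<1/10$. This property is preserved by reversing the quadruple.

\begin{lemma}\label{lem:line}
There is an $M$ such that every sequence of $M$ distinct points of a real projective line has a split subsequence.
\end{lemma}

\begin{proof}
Send the last point to infinity. For $M$ large, the other points contain a monotone subsequence, say $z_0<\dots<z_N$, with $(9/10)^{N-2}<1/10$. Put $R_a=z_N-z_a$. For $a\le N-2$ we have
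$$\chi(z_a,z_{a+1},z_N,\infty)=1-R_{a+1}/R_a>0.$$
If none of these quadruples is split, then $R_{a+1}\le\frac9{10}R_a$ for all these $a$, and so
$$0<\chi(z_0,z_1,z_{N-1},z_N)\le R_{N-1}/R_1<1/10.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:split}
If $n$ is large enough, some uniform set contains an $m$-subset $U$ such that any four consecutive terms are split, in each of the two sequences of lines
$$W_1W_p,\dots,W_1W_m\qquad\text{and}\qquad W_mW_1,\dots,W_mW_q.$$
\end{lemma}

\begin{proof}
Colour each $m$-subset of a large uniform set by recording which of these quadruples are split. Ramsey's theorem gives a subset $X$ of size $M+m-4$ all of whose $m$-subsets have the same colour. By symmetry it suffices to prove, for each $a$ with $p\le a\le m-3$, that $(\overline W_a,\dots,\overline W_{a+3})$ is split for at least one $U\subseteq X$.

Write $X=B\cup Y$, where $B$ consists of the first $a-1$ and the last $m-a-3$ elements of $X$, so that $|Y|=M$. Let $u$ be the first element of $B$. For a triple $t\subseteq Y$, let $d_t\in\R^Y$ list the values of $\omega_{B\cup t}$ on the edges $[u,y]$. The elements of $t$ have positions $a,a+1,a+2$ in $B\cup t$. By Lemma~\ref{lem:pencil}, the support of $d_t$ is thus exactly $t$.

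Let $Q\subseteq Y$ have four elements, and put $U=B\cup Q$. The four vectors $d_t$ with $t\subseteq Q$ are the images of $\overline W_a,\dots,\overline W_{a+3}$ under a linear map, and they have distinct supports. Hence they lie in a plane, any two of them span it, and they have the same cross-ratio as $\overline W_a,\dots,\overline W_{a+3}$.

We claim that there are pairwise independent vectors $z_y\in\R^2$, for $y\in Y$, of which every $d_t$ is a dependence. Fix $y_1,y_2\in Y$, let $z_{y_1},z_{y_2}$ be a basis, and define the other $z_y$ by requiring $d_{\{y_1,y_2,y\}}$ to be a dependence. Then $d_{\{y_1,y,y'\}}$ is a dependence, since it is a combination of $d_{\{y_1,y_2,y\}}$ and $d_{\{y_1,y_2,y'\}}$. In the same way, any $d_{\{y,y',y''\}}$ avoiding $y_1$ is a combination of $d_{\{y_1,y,y'\}}$ and $d_{\{y_1,y,y''\}}$. If two of the $z_y$ were dependent, all of them would lie on a line, because each $d_t$ has support $t$. This proves the claim.

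Finally, let $z_1,\dots,z_4$ be the vectors of the elements of $Q$, in order. In the dependences that omit $z_1,\dots,z_4$ respectively, the ratio between the coefficients of $z_1$ and $z_2$ equals $0$, $\infty$, $[z_2z_4]/[z_4z_1]$ and $[z_2z_3]/[z_3z_1]$. The cross-ratio of these four dependences is therefore
$$1-\frac{[z_1z_4][z_2z_3]}{[z_1z_3][z_2z_4]}=\chi(z_1,z_2,z_3,z_4).$$
Lemma~\ref{lem:line} provides a $Q$ for which this quadruple is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $U$ be given by Lemma~\ref{lem:split}. None of $W_2,\dots,W_{m-1}$ lies on the line $W_1W_m$. So we can choose coordinates in $Z(U)$ in which the $W_a$ are nonzero multiples of
$$w_1=(0,1,0),\qquad w_m=(1,0,0),\qquad w_a=(x_a,y_a,1)\quad(1<a<m).$$
Then $x$ is an affine coordinate on the pencil through $W_1$, and $y$ is one on the pencil through $W_m$.

\medskip
\noindent\textsc{First step: the shape of the configuration.}
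We have $x_2=\dots=x_p$. Put $\delta_a=x_{a+1}-x_a$ for $p\le a\le m-2$. We claim that $0<\delta_a/\delta_{a+1}<1/7$ for $p\le a\le m-3$. For $a=m-3$, this follows from
$$\chi(x_{m-3},x_{m-2},x_{m-1},\infty)=\frac{\delta_{m-3}}{\delta_{m-3}+\delta_{m-2}}.$$
For smaller $a$, we use downward induction and
$$\chi(x_a,\dots,x_{a+3})=\frac{\delta_a}{\delta_a+\delta_{a+1}}\cdot\frac{\delta_{a+2}}{\delta_{a+1}+\delta_{a+2}}.$$
The second factor lies between $7/8$ and $1$, so the first lies between $0$ and $1/8$, which proves the claim.

Changing the sign of $x$ if necessary, all $\delta_a$ are positive, and each exceeds the sum of the preceding ones. Since $p\le k+2$, we get
$$s:=\frac{x_{k+3}-x_3}{x_{k+4}-x_3}<\frac12.$$
Symmetrically, we may assume that $y_2>\dots>y_q=\dots=y_{m-1}$, with each of the gaps $y_a-y_{a+1}$, $2\le a<q$, exceeding the sum of the following ones. Now $3<k+1<q$; this is where $k\ge3$ is needed. It gives
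$$y_3>y_{k+1}>y_{k+3}\ge y_{k+4}\qquad\text{and}\qquad t:=\frac{y_{k+1}-y_{k+4}}{y_3-y_{k+4}}<\frac12.$$

\medskip
\noindent\textsc{Second step: a flip with the wrong signs.}
Consider the edges
$$e_1=[1,k+3],\quad e_2=[k+1,m],\quad f=[2,k+3],\quad g=[3,k+4].$$
The large sides of $e_1$ and $e_2$ cover $\{2,\dots,m-1\}$. The large sides of $f$ and of $g$ each contain $1$ and $m$. By Lemmas~\ref{lem:cover} and~\ref{lem:sign}, every nonzero $\omega\in Z(U)$ that vanishes on $e_1$ and $e_2$ satisfies $\omega(f)\,\omega(g)>0$.

Take $\omega=(x_{k+3},y_{k+1},1)$. It can be written in three ways:
\begin{align*}
\omega&=w_{k+1}+(x_{k+3}-x_{k+1})\,w_m\\
&=w_{k+3}+(y_{k+1}-y_{k+3})\,w_1\\
&=(1-s)\,w_3+s\,w_{k+4}+(s+t-1)(y_3-y_{k+4})\,w_1.
\end{align*}
Recall that $w_a$ vanishes on all edges at $a$. The first two expressions show that $\omega(e_2)=\omega(e_1)=0$. The second shows that $\omega(f)$ is a positive multiple of $w_1(f)$, and the third that $\omega(g)$ is a negative multiple of $w_1(g)$. But $f$ and $g$ are both diameters of $U\setminus\{1\}$, so $w_1(f)\,w_1(g)>0$. Hence $\omega(f)\,\omega(g)<0$, a contradiction.
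\end{proof}

\section{Rotations of $3$-triangulations}\label{sec:rot}

In this section $k=3$. We first reduce Theorem~\ref{thm:sym}\,(1) to the dodecagon.

\begin{lemma}\label{lem:link12}
Let $n=12r$ and $S=r\Z_n$. The set
$$F=\{[s,s+\ell]\;|\;s\in S,\ 4\le\ell\le3r\}$$
is a face of $\Delta_{n,3}$, invariant under the rotation of order $12$. Its link is the copy of $\Delta_{12,3}$ on the polygon $S$.
\end{lemma}

\begin{proof}
Let $T$ be a facet of this copy. It is disjoint from $F$, and $|T\cup F|=15+3(n-12)=3(n-7)$. So we only have to check that $T\cup F$ is free.

A $4$-crossing in $T\cup F$ must use $F$. Its edges from $F$ cross each other and have length at most $n/4$, so they lie in a proper arc of the circle. Let $[s,s+\ell]$ be the one that starts first in this arc. Each of the three other edges has an end strictly between $s$ and $s+\ell$, where there are at most two elements of $S$. One of these ends is therefore outside $S$. It is the final vertex of an edge of $F$ crossing $[s,s+\ell]$, and that edge starts before $s$, a contradiction.
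\end{proof}

\begin{lemma}\label{lem:two}
The following sets are facets of $\Delta_{12,3}$:
\begin{align*}
T&=\{[j,j+4]\;|\;j\equiv0,1,2\bmod4\}\cup\{[j,j+5]\;|\;j\equiv0,1\bmod4\},\\
T'&=\{[j,j+\ell]\;|\;j\text{ even},\ \ell=4,5,6\}.
\end{align*}
\end{lemma}

\begin{proof}
Both have $15$ edges. Let $U=\Z_{12}\setminus\{3,7,11\}$. Then $T$ is contained in $K_U\setminus\{[0,6],[4,10],[8,2]\}$. The large sides of these three edges are $\{1,2,4,5\}$, $\{5,6,8,9\}$ and $\{9,10,0,1\}$, so Lemma~\ref{lem:cover} applies. The set $T'$ is the union of the non-crossing set $\{[0,4],[0,5],[0,6],[6,10],[6,11]\}$ and of its rotations by $2$ and by $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\,(1)]
By Lemma~\ref{lem:link12} we may take $n=12$. Suppose that the rotation $\rho:j\mapsto j+1$ acts on a complete fan in $\R^{15}$, permuting the vectors $v_e$. Let $L_d$ be the space fixed by $\rho^d$, so that $L_1\subseteq L_2\subseteq L_4$. We compute three dimensions.
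\begin{enumerate}[(i)]
\item $L_1=0$. Indeed, a nonzero fixed vector would lie in the relative interior of the cone of a nonempty invariant face. Such a face would contain all edges of some length, and four consecutive ones form a $4$-crossing.
\item $\dim L_2=3$, since $\rho^2$ permutes the basis $T'$ in three orbits.
\item $\dim L_4=5$, since $\rho^4$ permutes the basis $T$ in five orbits.
\end{enumerate}
Thus $\pi=\frac12(1+\rho^2)$ projects $L_4$ onto $L_2$ with a kernel of dimension $2$. For $i\in\Z_4$, put
$$A_i=\sum_{j\equiv i\bmod4}v_{[j,j+4]},\qquad B_i=\sum_{j\equiv i\bmod4}v_{[j,j+5]}.$$
The five orbit sums of $T$ are $A_0,A_1,A_2,B_0,B_1$, and they form a basis of $L_4$. However, $\pi A_2=\pi A_0$, and
$$\pi A_0+\pi A_1=\tfrac12(A_0+A_1+A_2+A_3)\in L_1=0.$$
Likewise $\pi B_1=-\pi B_0$. So $\pi(L_4)$ is spanned by $\pi A_0$ and $\pi B_0$, which contradicts (ii).
\end{proof}

\section{The $(2k+4)$-gon and its half-turn}\label{sec:half}

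Let $h=k+2$. The relevant edges of the $2h$-gon are the $h$ \emph{diameters} $[j,j+h]$ and the $2h$ \emph{ears} $[j+1,j+h]$. We mark them on the circle $\R/2h\Z$ as follows. The diameter $[j,j+h]$ gets the two antipodal positions $j$ and $j+h$, and the ear $[j+1,j+h]$ gets the position $j+\frac12$. The half-turn fixes each diameter and sends each ear to the antipodal one. Any $d$ diameters cut the circle into $2d$ \emph{sectors}.

\begin{lemma}\label{lem:facets}
The complements of the facets of $\Delta_{2k+4,k}$ are the sets of the following two types:
\begin{enumerate}[(I)]
\item two diameters, and one ear in each of the four sectors;
\item three diameters, and one ear in each of three alternate sectors.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $3k+6$ relevant edges and facets have $3k$. We are thus looking for the sets $X$ of six relevant edges that meet every $(k+1)$-crossing.

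Such a crossing is determined by the two vertices it omits, say $a<b\le a+h$. It consists of the diameters that separate $a$ from $b$, and of the ears that have both $a$ and $b$ on their longer side. These are the diameters with a position in $]a,b[$ and the ears with position in $]b,a+h[$.

Taking $b=a+h$ shows that $X$ needs $d\ge2$ diameters. If none of them lies in $]a,b[$, this interval is contained in a sector, and enlarging it to the whole sector only shrinks $]b,a+h[$. So $X$ meets all crossings if and only if any $d-1$ consecutive sectors contain an ear of $X$. This requires at least three ears, hence $d\le3$. The cases $d=2$ and $d=3$ give the two types.
\end{proof}

We recall what we need of Gale duality~\cite[Lecture~6]{Zi}. A configuration of $3k+6$ points affinely spanning $\R^{3k}$ has a \emph{Gale transform} $(g_e)$ in $\R^5$, given by the coordinate forms on its space of affine dependences. Every spanning family of $3k+6$ vectors in $\R^5$ with sum zero arises in this way. Say that six vectors form a \emph{positive circuit} if they span $\R^5$ and their dependence has six positive coefficients; any five of them are then independent. A set of $3k$ points is the set of all points on some facet of the convex hull if and only if the six remaining $g_e$ form a positive circuit.

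The next lemma is a form of Ceva's theorem for the three long diagonals of a hexagon. A \emph{transversal} of a partition takes one element from each block.

\begin{lemma}\label{lem:ceva}
There are no vectors $b_1,\dots,b_6,w,w'$ in $\R^3$ such that $w$ is interior to the cone spanned by $b_i,b_j,b_l$ for every transversal $(i,j,l)$ of $12|34|56$, and $w'$ is interior to this cone for every transversal of $23|45|61$.
\end{lemma}

\begin{proof}
Write $[ijl]$ for $\det(b_i,b_j,b_l)$ and $[ijw]$ for $\det(b_i,b_j,w)$, and assume that $[135]>0$. For a transversal of the first partition, $[ijl]$, $[ijw]$, $[jlw]$ and $[liw]$ have the same sign. Two transversals differing in one element share one of these determinants, so all of them are positive. The same holds for the second partition and $w'$, starting from $[351]>0$.

In particular $[145],[136],[235]$ and $[134],[356],[125]$ are positive. Moreover, $[14w]$, $[36w]$ and $[52w]$ are positive, while $[14w']$, $[36w']$ and $[52w']$ are negative. If $w=x_1b_1+x_3b_3+x_5b_5$, where $x_1,x_3,x_5>0$, the three inequalities on $w$ read
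$$x_5[145]>x_3[134],\qquad x_1[136]>x_5[356],\qquad x_3[235]>x_1[125].$$
Their product gives $[145][136][235]>[134][356][125]$. The same computation for $w'$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\,(2)]
For a vertex $v$, let $F_v$ be the set of the $k$ edges of length $k+1$ that have $v$ on their short side. Any $(k+1)$-crossing using one of them also uses $v$. It follows that the link of $F_v$ is the copy of $\Delta_{n-1,k}$ on the remaining vertices (see also~\cite[Lemma~2.3]{CS}). If $n\ge2k+6$ is even, applying this twice shows that the invariant face $F_v\cup F_{v+n/2}$ has link $\Delta_{n-2,k}$, on which the half-turn acts as the half-turn. We may therefore assume that $n=2k+4$.

Let $(g_e)$ be the Gale transform of an invariant realization. The half-turn $\sigma$ acts linearly on $\R^5$, with $\sigma g_e=g_{\sigma e}$. Let $B$ be its fixed space, which contains the vectors of all diameters.

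Take an invariant set $\{D,D',E,\sigma E,E',\sigma E'\}$ of type (I). Its vectors span $\R^5$, so $B$ is spanned by
$$g_D,\qquad g_{D'},\qquad g_E+g_{\sigma E},\qquad g_{E'}+g_{\sigma E'}.$$
The positive dependence on this set is unique up to scaling, hence invariant, and so it is a relation among these four vectors. Thus $\dim B\le3$. Equality holds because the three diameters of a set of type (II) are independent.

Since $h\ge6$, there are six distinct diameters at positions $1,\dots,6$. Let $b_1,\dots,b_6\in B$ be their vectors. The three ears at positions $\frac52$, $\frac{13}2$ and $h+\frac92$ form a set of type (II) with every transversal of $12|34|56$. Their vectors are independent and, together with $B$, span $\R^5$. So their span meets $B$ in a line, and only one ray of this line consists of positive combinations of them. Let $-w$ be a vector on that ray. The eight positive circuits say that $w$ is interior to the cone of every transversal.

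In the same way, the ears at positions $\frac72$, $h+\frac32$ and $h+\frac{11}2$ give a vector $w'$ for the partition $23|45|61$. This contradicts Lemma~\ref{lem:ceva}.
\end{proof}

\section{A polytope for the $4$-triangulations of the dodecagon}\label{sec:poly}

Now $k=4$ and $h=6$. We measure positions as angles. The diameters are the $D_\varphi$ with $\varphi\in30\dg\Z$ modulo $180\dg$, and the ears are the $E_\theta$ with $\theta\in15\dg+30\dg\Z$ modulo $360\dg$. We identify $\R^5$ with $\R\times\C\times\C$, set $\lambda=9/10$, and start from the symmetric configuration
\begin{equation}\label{eq:model}
g(E_\theta)=(1,e^{\ii\theta},e^{2\ii\theta}),\qquad g(D_\varphi)=-(1,0,\lambda e^{2\ii\varphi}).
\end{equation}
By Theorem~\ref{thm:sym} it cannot be a solution. We show that it fails only through twelve degeneracies, and then remove them.

A set $T$ of ears is \emph{balanced} if it is an antipodal pair, or a triple whose points $e^{\ii\theta}$ have $0$ in the interior of their convex hull. In both cases, let $x_\theta$ be the barycentric coordinates of $0$ and put
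$$z(T)=\sum_{E_\theta\in T} x_\theta\,e^{2\ii\theta}.$$
Two diameters $D_\varphi,D_{\varphi'}$ cut the unit circle at $e^{2\ii\varphi}$ and $e^{2\ii\varphi'}$ into two arcs. Each arc corresponds to one side of the line $\ell$ through $\lambda e^{2\ii\varphi}$ and $\lambda e^{2\ii\varphi'}$. For the arc with midpoint $\mu$ and half-width $\eta$, this side is
$$\{z\;|\;\operatorname{Re}(ze^{-\ii\mu})>\lambda\cos\eta\}.$$
We call \emph{exceptional} the twelve sets formed by an equilateral triple of ears and two perpendicular diameters.

\begin{lemma}\label{lem:side}
Let $T$ be balanced, and suppose that one of the two arcs contains $e^{2\ii\theta}$ for exactly two ears $E_\theta$ of $T$. Then $z(T)$ lies strictly on the side of this arc, unless $T\cup\{D_\varphi,D_{\varphi'}\}$ is exceptional, in which case $z(T)=0\in\ell$.
\end{lemma}

\begin{proof}
For an antipodal pair, $z(T)=e^{2\ii\theta}$ is at an angle at most $\eta-30\dg$ from $\mu$. It suffices to note that $\cos(\eta-30\dg)>\lambda\cos\eta$ for $\eta=30\dg,60\dg,\dots,150\dg$. For an equilateral triple, $z(T)=0$ and $\eta\ge90\dg$, with equality exactly when the diameters are perpendicular.

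Up to rotation and reflection there are two other balanced triples. Shift all positions by $15\dg$, so that the arcs end at angles in $30\dg+60\dg\Z$. The triples are then $\{0\dg,150\dg,210\dg\}$ and $\{0\dg,90\dg,210\dg\}$. In both cases $|z(T)|<\lambda$. Inside the disc of radius $\lambda$ the side of an arc grows with the arc, so we only need to test the smallest arc for each pair of ears:
$$
\begin{array}{c|c|c|c|c}
T&z(T)&(\mu,\eta)&\operatorname{Re}(z(T)e^{-\ii\mu})&\lambda\cos\eta\\ \hline
0\dg,150\dg,210\dg&\sqrt3-1&(\pm30\dg,60\dg)&0.63\ldots&0.45\\
&&(180\dg,150\dg)&-0.73\ldots&-0.77\ldots\\ \hline
0\dg,90\dg,210\dg&\frac{\sqrt3-1}2(1+\ii)&(30\dg,60\dg)&0.5&0.45\\
&&(120\dg,90\dg)&0.13\ldots&0\\
&&(270\dg,120\dg)&-0.36\ldots&-0.45
\end{array}
$$
In every row the fourth entry exceeds the fifth.
\end{proof}

\begin{lemma}\label{lem:almost}
In the configuration~\eqref{eq:model}, every set $X$ of type (I) or (II) spans $\R^5$. It is a positive circuit unless it contains an exceptional set $J$. In that case, its dependence is positive on $J$ and zero on the sixth element.
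\end{lemma}

\begin{proof}
A dependence with coefficients $x_\theta$ on ears and $y_\varphi$ on diameters is a solution of
$$\sum x_\theta=\sum y_\varphi,\qquad\sum x_\theta e^{\ii\theta}=0,\qquad\sum x_\theta e^{2\ii\theta}=\sum y_\varphi\,\lambda e^{2\ii\varphi}.$$
In both types, consecutive ears of $X$ are less than $180\dg$ apart.

In type (II), the ears form a balanced triple $T$, and the solution is unique up to scaling: the $y_\varphi$ are the barycentric coordinates of $z(T)$ in the triangle with vertices $\lambda e^{2\ii\varphi}$. The points $e^{2\ii\theta}$ and $e^{2\ii\varphi}$ alternate on the circle. By Lemma~\ref{lem:side}, $z(T)$ is interior to the triangle, or is the midpoint of a side in the exceptional case.

In type (I), number the ears $1,2,3,4$ cyclically. The $x\ge0$ with $\sum x_\theta=1$ and $\sum x_\theta e^{\ii\theta}=0$ form a segment, whose interior points are positive and whose direction has alternating signs. One end is thus supported on a balanced set $T'$ containing the ears $1$ and $3$, and the other on a balanced set $T''$ containing $2$ and $4$. Opposite sectors correspond to the same arc. By Lemma~\ref{lem:side}, $z(T')$ and $z(T'')$ are strictly on opposite sides of $\ell$, except that one of them is $0\in\ell$ if $X$ contains an exceptional set. They are not both on $\ell$, since distinct equilateral triples are disjoint. So the solution is again unique up to scaling, and $x$ is interior to the segment in the non-exceptional case.

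It remains to see that both $y_\varphi$ are positive. The point $\sum x_\theta e^{2\ii\theta}$ lies on $\ell$ and in the regular hexagon formed by all the $e^{2\ii\theta}$. Since $\lambda>\cos30\dg$, the point $\lambda e^{2\ii\varphi}$ is beyond the side of this hexagon with normal $e^{2\ii\varphi}$. The same is true of the ray of $\ell$ that starts there and points away from $\lambda e^{2\ii\varphi'}$. Hence $\ell$ meets the hexagon only strictly between these two points.
\end{proof}

\begin{lemma}\label{lem:sameside}
Each exceptional set $J$ spans a hyperplane. All the edges that complete $J$ to a set of type (I) or (II) have their vectors strictly on the same side of it.
\end{lemma}

\begin{proof}
Rotations act linearly on~\eqref{eq:model} and transitively on the exceptional sets. So we may take $J=\{E_{15\dg},E_{135\dg},E_{255\dg},D_{0\dg},D_{90\dg}\}$. It has rank $4$ by Lemma~\ref{lem:almost}, and the form
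$$(t,w,z)\longmapsto\operatorname{Im}(z-e^{\ii45\dg}\,\overline w)$$
vanishes on it. The completing edges are $D_\varphi$ for $\varphi=30\dg,60\dg$, and $E_\theta$ for $\theta=285\dg,315\dg,345\dg$. The form takes on them the values $-\lambda\sin2\varphi$ and $\sin2\theta-\sin(45\dg-\theta)$, which are all negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:124}]
We perturb~\eqref{eq:model} twice. The first perturbation breaks the half-turn symmetry and keeps all twelve degeneracies. After it, they can be removed independently of each other.

\medskip
\noindent\textsc{First step.}
For a small $\varepsilon>0$, put
$$g(E_\theta)=(1,\,e^{\ii\theta},\,e^{2\ii\theta}+\varepsilon e^{-3\ii\theta}),\qquad
g(D_\varphi)=-(1,\,\varepsilon e^{-4\ii\varphi},\,\lambda e^{2\ii\varphi}).$$
On an equilateral triple $T$, the number $\zeta=e^{3\ii\theta}$ is constant, and the three vectors span
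$$\Pi_T=\{(t,\,w,\,\zeta\overline w+t\varepsilon\overline\zeta)\;|\;t\in\R,\ w\in\C\}.$$
The vectors of $D_\varphi$ and $D_{\varphi+90\dg}$ span $\{(t,\,t\varepsilon e^{-4\ii\varphi},\,se^{2\ii\varphi})\;|\;s,t\in\R\}$. Since $\zeta e^{4\ii\varphi}+\overline\zeta=2\operatorname{Re}(\zeta e^{2\ii\varphi})\,e^{2\ii\varphi}$, these two spaces share the vector
$$q_{T,\varphi}=\big(1,\ \varepsilon e^{-4\ii\varphi},\ \varepsilon(\zeta e^{4\ii\varphi}+\overline\zeta)\big).$$
So the exceptional sets are still dependent. By continuity, Lemmas~\ref{lem:almost} and~\ref{lem:sameside} remain true if $\varepsilon$ is small enough; we fix such an $\varepsilon$. The positive dependence on $J=T\cup\{D_\varphi,D_{\varphi+90\dg}\}$ can be scaled so that
$$\sum_{E\in T}x_E\,g(E)=q_{T,\varphi}=-\sum_{D\in J\setminus T}y_D\,g(D).$$
The gain is that, for each $T$, the three vectors $q_{T,\varphi}$ with $\varphi=0\dg,30\dg,60\dg$ form a basis of $\Pi_T$. Indeed, their first coordinate is $1$, and their second coordinates are the vertices of a triangle.

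\medskip
\noindent\textsc{Second step.}
For each exceptional set $J=T\cup\{D_\varphi,D_{\varphi+90\dg}\}$, let $\psi_J$ be a linear form that vanishes on $J$ and is negative on the completing edges. Choose a vector $u_{T,\varphi}$ with $\psi_J(u_{T,\varphi})=1$. For a small $\tau>0$, consider the linear map on $\Pi_T$ defined by
$$q_{T,\varphi}\longmapsto q_{T,\varphi}+\tau u_{T,\varphi}\qquad(\varphi=0\dg,30\dg,60\dg).$$
Every ear $E$ belongs to exactly one equilateral triple $T$. Let $g'(E)$ be the image of $g(E)$ under the corresponding map, and let $g'(D)=g(D)$ for diameters.

The non-exceptional positive circuits survive for small $\tau$. Let $X=J\cup\{e\}$ be of type (I) or (II), with $J$ exceptional. It still spans $\R^5$, and its dependence is $(x,y,0)+O(\tau)$. In particular it is positive on $J$. Let $c$ be its coefficient on $e$. For $E\in T$ we have $\psi_J(g'(E))=O(\tau)$, and $\sum x_E\,\psi_J(g'(E))=\tau$. Applying $\psi_J$ to the dependence thus gives
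$$\tau+c\,\psi_J(g(e))=O(\tau^2).$$
Hence $c>0$ for small $\tau$, and all sets of types (I) and (II) are positive circuits of $g'$.

\medskip
\noindent\textsc{Third step.}
The sum of the dependences of all these circuits is positive on the $18$ edges. After a positive rescaling, $g'$ therefore has sum zero, and is the Gale transform of $18$ points in $\R^{12}$. By Lemma~\ref{lem:facets}, each facet of $\Delta_{12,4}$ gives a simplicial facet of their convex hull. Every ridge of such a facet lies in a second one, because $\Delta_{12,4}$ is a sphere. As the facets of a polytope are connected through ridges, there are no other facets.
\end{proof}

\section{Further topics and open questions}\label{sec:open}

\noindent{\sc The case $k=3$.}
Is $\Delta_{12,3}$ realized by a complete fan, or by a polytope? By Theorem~\ref{thm:sym} such a realization cannot have full rotational symmetry. Theorem~\ref{thm:124} shows that this need not be fatal, and the two-step perturbation of Section~\ref{sec:poly} is a natural tool to try.

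\bigskip
\noindent{\sc The case $n=2k+4$.}
The construction of Section~\ref{sec:poly} works because the symmetric configuration for $k=4$ violates the required inequalities only by equalities. We have no such starting point for $k=5$. Is $\Delta_{14,5}$ polytopal?

\bigskip
\noindent{\sc The size of the obstructions.}
Our $n_0(k)$ comes from two applications of Ramsey's theorem and is very large. Does Theorem~\ref{thm:local} hold with $n_0(k)$ polynomial in $k$? Also, both parts of Theorem~\ref{thm:sym} use a proper invariant sub-polygon to pass to larger $n$, and say nothing about odd $n$. Can $\Delta_{n,k}$ have a rotation-invariant polytopal realization for a fixed $k\ge3$ and infinitely many primes $n$?

\end{document}
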